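\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\jj}{\,{\rm j}}

\title{Which relations occur between the leading terms\\ of a polynomial automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet and V\'en\'ereau found necessary conditions for a polynomial to generate the ideal
of relations between the leading terms of an automorphism of $K^n$. For $n=3$ we determine
exactly which polynomials occur, up to graded changes of variables: besides the variables,
they form seven families of binomials. We also prove a converse to their degree bound.
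For integer weights $d_1\leq d_2\leq d_3$, every homogeneous prime ideal that contains no
variable and has a nonzero element of degree $<d_2+d_3$ is the ideal of relations of an
automorphism with degrees proportional to the $d_i$. This fails in degree $d_2+d_3$,
because of a new obstruction which removes infinitely many polynomials from their list.
Finally, we characterize the binomials that occur in any dimension.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero, with $n\geq 2$
variables. Fix positive real weights $w_1,\dots,w_n$. We write $\deg_1$ for the
corresponding degree on $K[x_1,\dots,x_n]$ and $\bar f$ for the leading term of $f$, that
is, its homogeneous part of highest degree. The degree is {\em standard} if all $w_i$
equal $1$. An automorphism $\Phi=(f_1,\dots,f_n)$ of $K^n$ defines a second degree
$\deg_2$, with weights $d_i=\deg_1(f_i)$. Its {\em ideal of relations} is
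$$
I=\{P\in K[x_1,\dots,x_n]\mid P(\bar f_1,\dots,\bar f_n)=0\}.
$$
This ideal is prime and $\deg_2$-homogeneous, and it contains no variable. When $I=(R)$
with $R\neq0$, two restrictions are known.
\begin{itemize}
\item[(A)] $R$ is annihilated by a nonzero locally nilpotent derivation (LND) of
$K[x_1,\dots,x_n]$. This is due to Bonnet and V\'en\'ereau \cite[Theorem 1.2]{BV}.
\item[(B)] $\deg_2(R)\leq\sum d_i-\sum w_i+\max w_i$, and so $\deg_2(R)<d_1+\dots+d_n$.
See \cite[Theorem 1.3]{BV} for the standard degree and Kuroda \cite[Theorem 4.3]{Ku1}
for arbitrary weights.
\end{itemize}
For $n=3$ and the standard degree, Bonnet and V\'en\'ereau deduce that the generator of a
principal ideal of relations belongs to one of fourteen families \cite[Theorem 1.4]{BV}.
They do not decide which members of these families come from automorphisms. This is the
question we study.

\begin{df}
An automorphism $\psi$ of $K^n$ is {\em graded} if its $i$-th component is
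$\deg_2$-homogeneous of degree $d_i$ for every $i$. Two polynomials $R,R'$ are
{\em equivalent} if $R'=cR\circ\psi$ with $c\in K^*$ and $\psi$ graded.
\end{df}
In sections \ref{reduction}, \ref{blocks} and \ref{first} we obtain the exact list up to
equivalence.

\begin{thm}\label{list}
Let $\Phi$ be an automorphism of $K^3$ and let the $w_i>0$ be arbitrary. Order the
components so that $d_1\leq d_2\leq d_3$, and suppose that $I=(R)\neq(0)$. Then $R$ is
equivalent to a variable or to one of the binomials
\begin{align}
&x_2^r-x_1^s &&(2\leq r<s,\ \gcd(r,s)=1),\label{b1}\\
&x_1^kx_3-x_2^m &&(k\geq1,\ m\geq2),\label{b2}\\
&x_2x_3-x_1^m &&(m\geq3),\label{b3}\\
&x_3^2-x_1^s &&(s\geq3\mbox{ odd}),\label{b4}\\
&x_3^2-x_2^3, &&\label{b5}\\
&x_3^2-x_1^kx_2 &&(k\geq2),\label{b6}\\
&x_3^2-x_1x_2^2. &&\label{b7}
\end{align}
Conversely, each of these binomials generates the ideal of relations of an automorphism
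of $K^3$, for the standard degree and with $d_1<d_2<d_3$. None of them can be omitted
from the list.
\end{thm}
In particular, the arbitrary polynomial $P(x_1,x_2)$ of \cite[Corollary 1.5]{BV} can be
replaced by a power of $x_2$:

\begin{cor}\label{rings}
Up to isomorphism, the two-dimensional algebras $K[\bar f_1,\bar f_2,\bar f_3]$ given by
automorphisms of $K^3$ are exactly $K[x,y]$, the algebras $K[t^r,t^s][z]$ with
$2\leq r<s$ coprime, and the algebras $K[x,y,z]/(x^kz-y^m)$ with $k\geq1$ and $m\geq2$.
\end{cor}
One may also prescribe the ratios of the degrees. In section \ref{second} we prove the
following converse to (B), in which the ideal need not be principal.

\begin{thm}\label{converse}
Let $d_1\leq d_2\leq d_3$ be positive integers. Let $I$ be a prime ideal of
$K[x_1,x_2,x_3]$ which is homogeneous for these weights and contains no variable. If $I$
has a nonzero element of degree $<d_2+d_3$, then $I$ is the ideal of relations, for the
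standard degree, of an automorphism whose degrees are proportional to $(d_1,d_2,d_3)$.
\end{thm}
The inequality cannot be weakened to $\leq d_2+d_3$. Indeed, in sections \ref{parachute}
and \ref{third} we show:

\begin{thm}\label{never}
Let $m\geq5$. Whatever the weights $w_i>0$, no automorphism of $K^3$ has $d_2=d_3$ and
$I=(x_2x_3-x_1^m)$.
\end{thm}
So (A) and (B) together are not sufficient. For instance, the following polynomials
belong to the list of \cite{BV}, but never generate an ideal of relations:
$$
\begin{array}{ll}
x_3^2+ax_1^e+bx_2^2 & (ab\neq0,\ e\geq5\mbox{ odd}),\\
x_3^2+(a_1x_1^e+b_1x_2)(a_2x_1^e+b_2x_2) & (b_1b_2(a_1b_2-a_2b_1)\neq0,\ e\geq3).
\end{array}
$$
Each of them forces $d_2=d_3$ and is then equivalent to some $x_2x_3-x_1^m$ with $m\geq5$,
so Lemma \ref{change} below applies. For binomials with no prescribed weights, on the
other hand, (A) is sufficient in every dimension. This is proved in section \ref{fourth}.

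\begin{thm}\label{alldim}
Let $R=x^\alpha-x^\beta\in K[x_1,\dots,x_n]$ be irreducible, with $\alpha,\beta\neq0$.
The following are equivalent:
{\rm (i)} $R$ generates the ideal of relations of an automorphism of $K^n$, for the
standard degree;
{\rm (ii)} $R$ is annihilated by a nonzero LND;
{\rm (iii)} $R$ has degree at most $1$ in one of the variables.
\end{thm}

We do not determine all the ratios $d_1:d_2:d_3$ that occur in the range
$d_2+d_3\leq\deg_2(R)<d_1+d_2+d_3$. Some do, as (\ref{b3})--(\ref{b7}) show, and some do
not. We also leave open the cases $m=2,3,4$ of Theorem \ref{never}.

Some examples were known before. Nagata's automorphism, and the wild automorphisms
derived from it by Kara\'s and Zygad\l o \cite{KZ}, satisfy the relation $x_1x_3-x_2^2$
up to sign. The relations (\ref{b4}) underlie the reductions of type I of Shestakov and
Umirbaev \cite{SU}. Kuroda \cite{Ku2} constructed such reductions for every odd $s\geq3$,
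and our example for (\ref{b4}) is of the same kind. Our examples for (\ref{b3}),
(\ref{b5}), (\ref{b6}) and (\ref{b7}) use Freudenburg's local slice construction
\cite{Fr}.

\section{Some preliminary facts}

Degrees and leading terms extend multiplicatively to rational functions. Write $\jj$ for
the jacobian determinant and $|w|=\sum w_i$. Since
$\deg_1(\partial h/\partial x_i)\leq\deg_1(h)-w_i$, rational functions $h_1,\dots,h_n$
satisfy
\begin{equation}\label{jac}
\deg_1\jj(h_1,\dots,h_n)\leq\deg_1(h_1)+\dots+\deg_1(h_n)-|w| .
\end{equation}
To show that $I=(R)$ for a given irreducible $R$, it is enough to check that $R\in I$ and
that $n-1$ of the $\bar f_i$ are algebraically independent. We do so without further
comment. We also use Keller's theorem \cite{Ke}: a birational polynomial map of $K^n$
whose jacobian is a nonzero constant is an automorphism.

\begin{lem}\label{change}
Suppose that $\Phi$ has degrees $d_i$ and ideal of relations $(R)$, where $R$ has no
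linear term. Then every polynomial equivalent to $R$ generates the ideal of relations of
an automorphism with the same degrees.
\end{lem}
\dem Let $\psi$ be graded. Each component $\psi_i$ has a nonzero linear part, so
$\psi_i\notin(R)$. Hence $\psi_i\circ\Phi$ has degree $d_i$ and leading term
$\psi_i(\bar f_1,\dots,\bar f_n)$. The ideal of relations of $\psi\circ\Phi$ is therefore
generated by $R\circ\psi^{-1}$. \qed

\section{Reduction to binomials}\label{reduction}

We refine the discussion of \cite[section 8]{BV}.

\begin{prop}\label{normal}
Let $0<d_1\leq d_2\leq d_3$ and let $R$ be irreducible and $\deg_2$-homogeneous, with
$\deg_2(R)<d_1+d_2+d_3$. Suppose that $\deg_{x_3}(R)\leq1$, or that $R$ is annihilated by
a nonzero LND. Then $R$ is equivalent to a variable or to one of
{\rm (\ref{b1})--(\ref{b7})}.
\end{prop}
The bound gives $\deg_{x_3}(R)\leq2$. In each case, nonzero coefficients are normalized
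by rescaling the variables.

\subsection{The case $\deg_{x_3}(R)=0$}
An irreducible homogeneous element of $K[x_1,x_2]$ is proportional to $x_1$, to $x_2$, or
to $x_2^r-cx_1^s$ with $r\leq s$ coprime and $c\neq0$. If $r=1$, the last polynomial is
equivalent to $x_2$. Otherwise we get (\ref{b1}).

\subsection{The case $\deg_{x_3}(R)=1$}
Write $R=ax_3+b$ with $a,b\in K[x_1,x_2]$. Since $\deg_2(a)<d_1+d_2$, the polynomial $a$
is a linear combination of $x_2$ and a power of $x_1$. If $a$ is constant, $R$ is
equivalent to $x_3$.

If $a$ involves $x_2$, take it as the new $x_2$ and absorb into $x_3$ the terms of $b$
divisible by $x_2$. This leaves $x_2x_3-x_1^m$ with $m\geq2$. When $m=2$ the three
weights are equal, and a permutation gives (\ref{b2}). Otherwise we have (\ref{b3}).

Finally let $a=x_1^k$ with $k\geq1$, so that $(k-1)d_1<d_2$. By irreducibility $b$
contains a power $x_2^m$, and $m\geq2$ because $\deg_2(R)>d_3$. Any other monomial
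$x_1^ix_2^{m-j}$ of $b$ satisfies $id_1=jd_2>(k-1)d_1$. Thus $i\geq k$, and the monomial
can be absorbed into $x_3$. We get (\ref{b2}).

\subsection{The case $\deg_{x_3}(R)=2$}
The coefficient of $x_3^2$ has degree $<d_1+d_2-d_3\leq d_1$. So it is constant, and
$d_3<d_1+d_2$. After completing the square,
$$
R=x_3^2-b(x_1,x_2),\qquad \deg_2(b)=2d_3<2d_1+2d_2 .
$$

Suppose first that $b=p^2b'$ with $p$ irreducible. Then $\deg_2(p)<d_1+d_2$, so we may
assume that $p=x_2$ or $p=x_1$. If $p=x_2$, then $b'$ is nonconstant of degree $<2d_1$.
It is a linear form, and we get (\ref{b5}) or (\ref{b7}). If $p=x_1$, then
$\deg_2(b')<2d_2$, so $b=cx_1^kx_2+c'x_1^s$ with $k,s\geq2$. For $c\neq0$ a change of
$x_2$ gives (\ref{b6}). For $c=0$ the exponent $s$ is odd by irreducibility, and we have
(\ref{b4}).

Suppose now that $b$ is squarefree. The surface $R=0$ is singular only at the origin, so
it is normal. Choose positive integer weights for which $R$ is homogeneous. Take the
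leading term of an LND annihilating $R$, and divide it by the largest possible power of
$R$. It induces a nonzero homogeneous LND on the surface \cite[Lemma 6.1]{BV}. By
\cite[Theorem 3.3]{FZ}, a normal complex affine surface whose ring is positively graded,
with only constants in degree $0$, and has such an LND is a quotient of the plane by a
finite cyclic linear group. The Lefschetz principle allows us to use this over $K$. A
singular quotient of this kind has embedding dimension $3$ only if it is a surface
$xz=y^m$. Hence the quadratic part of $R$ has rank at least $2$. So $b$ contains a
quadratic monomial, which forces $d_2=d_3$. If $d_1=d_2$, then $R$ is a nondegenerate
quadratic form and is equivalent to $x_1x_3-x_2^2$. Otherwise $b$ contains $x_2^2$, and
completing this square leads to (\ref{b3}). This proves Proposition \ref{normal}. \qed

\section{A few automorphisms of $K^3$}\label{blocks}

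In sections \ref{blocks} to \ref{second}, $\deg$ is the standard degree.

\begin{lem}\label{tame}
Let $N\geq2$ be an integer and $\theta>0$ a rational number. There is an automorphism
$(X,Y,Z)$ such that, with $v=XZ-Y^N$,
$$
\deg v=\theta\deg X,\qquad (2N-1)\deg Y\leq2\deg X ,
$$
and $\bar X,\bar v$ are algebraically independent. There is another one, satisfying the
same conditions on degrees, for which $\bar X$ and $\bar v$ are powers of $x_2$.
\end{lem}
\dem Suppose that $\theta\leq1$. Choose $i\geq2$ with $\theta(iN-1)>1$, and then $q\geq N$
such that $e=\theta(iN-1)q$ is an integer $\geq q+2$. The formulas
$$
Z=x_3+x_2^q,\qquad Y=x_2+Z^i,\qquad X=x_1+x_3^{e-q}+(Y^N-x_2^N)/Z
$$
define a tame automorphism. We have $v=(x_1+x_3^{e-q})Z-x_2^N$, so
$\bar v=x_2^qx_3^{e-q}$. Since $e<iNq$ and $X=(Y^N+v)/Z$, we get $\bar X=x_2^{(iN-1)q}$.

If $\theta>1$, choose $q\geq N$ such that $e=\theta q$ is an integer $\geq q+2$, and take
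$(X,Y,Z)=(x_1+x_2^q,\,x_2,\,x_3+x_1^{e-q})$. For the last assertion, replace $x_3^{e-q}$
or $x_1^{e-q}$ by $x_2^{e-q}$. \qed

The next automorphisms are of a type studied in \cite{EV}. Fix $k\geq1$ and $m\geq2$. The
equation $\pi=(Y+X\pi)^m$ has a unique solution in $K[Y][[X]]$. Solving it by iteration
shows that
$$
\pi=\sum_{j\geq0}C_jX^jY^{m+j(m-1)}
$$
with positive integers $C_j$.

\begin{lem}\label{nagata}
Let $(X,Y,Z)$ be an automorphism. Put $N=m+(k-1)(m-1)$, $v=XZ-Y^N$ and
$$
W=\sum_{0\leq j\leq k-2}C_jX^jY^{m+j(m-1)}-C_{k-1}X^{k-1}v .
$$
Then $(g_1,g_2,g_3)=\bigl(X,\ Y+XW,\ ((Y+XW)^m-W)/X^k\bigr)$ is an automorphism.
\end{lem}
\dem We have $W\equiv\pi$ modulo $X^k$, so $g_3$ is a polynomial. One recovers $W$, $Y$
and $Z$ rationally from the $g_i$. The jacobian with respect to $X,Y,Z$ is
$-X^{-k}\partial W/\partial Z=C_{k-1}$. So Keller's theorem applies. \qed

\begin{prop}\label{lowdeg}
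Let $R$ be of type {\rm (\ref{b1})} or {\rm (\ref{b2})}, and homogeneous of degree
$<d_2+d_3$ for positive integer weights $d_i$. There is an automorphism with degrees
proportional to the $d_i$ and with $I=(R)$. There is also one with degrees proportional
to the $d_i$ whose leading terms are scalar multiples of powers of a single variable.
\end{prop}
\dem For (\ref{b2}), the hypothesis says that $\theta=d_2/d_1-k$ is positive. Apply Lemma
\ref{nagata} to an automorphism given by Lemma \ref{tame}. Since $(N-1)\deg Y<\deg X$,
the terms of $W$ indexed by $j\leq k-2$ have degree $<(k-1)\deg X$. Therefore
$$
\bar g_1=\bar X,\qquad \bar g_2=-C_{k-1}\bar X^k\bar v,\qquad \bar g_1^k\bar g_3=\bar g_2^m .
$$
The two versions of Lemma \ref{tame} give the two assertions.

For (\ref{b1}), the hypothesis says that $d_1:d_2:d_3=r:s:\kappa$ with $\kappa>(r-1)s$.
Write $\kappa=(r-1)s+lr+\theta$ with an integer $l\geq0$ and $0<\theta\leq r$. Choose
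$q>s$ such that $q\theta$ is an integer $\geq2$. Put $p=x_3+x_1^q$ and
$Y=x_2+x_3^{q\theta}$. We get a tame automorphism by setting
$$
f_1=p^r+x_1,\qquad f_2=Y+\sum_{0\leq j<s/r}\binom{s/r}{j}x_1^jp^{s-rj},\qquad
f_3=p+f_1^l(f_2^r-f_1^s).
$$
The full binomial series $\sigma=\sum_{j\geq0}\binom{s/r}{j}x_1^jp^{s-rj}$ converges in
the completion of $K(x_1,x_2,x_3)$ for $\deg$, and $\sigma^r=f_1^s$. Its terms with
$j>s/r$ have negative degree, so $f_2-\sigma$ has leading term $\bar Y$. It follows that
$$
\bar f_1=\bar p^{\,r},\qquad\bar f_2=\bar p^{\,s},\qquad
\bar f_3=r\,\bar p^{\,(r-1)s+lr}\,\bar Y .
$$
This proves the first assertion. For the second, take $Y=x_2+x_1^{q\theta}$. \qed

We now turn to local slice constructions, and write $x,y,z$ for the variables. Let $i=1$
and $m\geq3$, or let $i=m=2$. Put
\begin{equation}\label{uG}
u=xz-y^m,\qquad r=yu-x^i,\qquad
G=\frac{r^m+u^{m+1}}{x}=u^mz-\frac{(r+x^i)^m-r^m}{x}.
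\end{equation}
The last expression shows that $G$ is a polynomial with $\bar G=\bar u^mz$. In the next
two lemmas, a prime denotes the image under the automorphism.

\begin{lem}\label{slice1}
There is an automorphism with $u'=u$, $G'=G$ and $r'=r+uG$. The form
$\tau=\bar r'=\bar u\bar G$ has degree $m^2+m+1$ and is algebraically independent of
$\bar u$. Moreover,
$$
(\bar x',\bar y',\bar z')=
\begin{cases}
(\bar u\tau^{m-1},\ \tau^{m-1},\ \tau^{(m-1)^2}/\bar u)&\mbox{if }i=1,\\
(\bar u\tau,\ \bar u\tau^2,\ \bar u\tau^3)&\mbox{if }i=m=2.
\end{cases}
$$
\end{lem}
\dem From (\ref{uG}) we get
\begin{equation}\label{vol}
dx\wedge dy\wedge dz=\pm\,dr\wedge\frac{dx}{x}\wedge\frac{du}{u}
=\pm\,dr\wedge\frac{du}{u}\wedge\frac{dG}{G}.
\end{equation}
So the derivation $D=\jj(u,G,\cdot)$ of $K[x,y,z]$ annihilates $u$ and $G$, and
$D(r)=\pm uG$. By (\ref{uG}) again, $x$, $y$ and $z$ lie in $K(u,G)[r]$. Hence $D$ is
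locally nilpotent, and we take $\exp(\pm D)$. The leading terms are read off successively
from $x'G=r'^m+u^{m+1}$, $y'u=r'+x'^i$ and $x'z'=y'^m+u$. \qed

\begin{lem}\label{slice2}
Let $i=1$ and $m=3$. There are algebraically independent forms $\eta,\tau$ of degrees $7$
and $25$, and an automorphism for which
$$
\bar r'=\tau,\qquad\bar u'=\tau^4,\qquad\bar y'=\tau^8/\eta,\qquad\bar z'=\tau^{12}/\eta^2 .
$$
\end{lem}
\dem Put $H=(G+r^2)/u=u^2z-y(2r+x)$ and $L=(H^4+r^5)/G$. Modulo $G$ we have
$u^4\equiv-r^3$ and $uH\equiv r^2$, so $G$ divides $r^3(H^4+r^5)$. The polynomial
$r=x(yz-1)-y^4$ is irreducible and does not divide $u$, so it does not divide $G$. Hence
$L$ is a polynomial. We find $\bar H=y^6z$ and $\bar L=-y^{15}z^3$. Take $\eta=\bar H$
and $\tau=\bar H\bar L$.

The elements $G$ and $u$ lie in the principal ideal domain $\Lambda=K(H,L)[r]$, and are
prime to $r$ there. We check in turn that $x,y,z\in\Lambda$.
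\begin{itemize}
\item Modulo $G$, we have $H^4(r^3+u^4)\equiv r^3(H^4+r^5)\equiv0$. So $x\in\Lambda$.
\item Modulo $u$, the element $G\equiv-r^2$ is invertible and
$G(r+x)\equiv-r^3+r^3=0$. So $y\in\Lambda$.
\item Modulo $x$, the element $u$ is invertible because $r=yu-x$, and
$u^3(y^3+u)\equiv r^3+u^4\equiv0$. So $z\in\Lambda$.
\end{itemize}
By the definitions of $H$ and $L$, the form (\ref{vol}) equals
$\pm\,dr\wedge dH\wedge dL/(HL)$. Thus $\jj(H,L,\cdot)$ is locally nilpotent and sends $r$
to $\pm HL$. Exponentiating gives an automorphism with $H'=H$, $L'=L$ and $r'=r+HL$. The
defining equations then yield $\bar G'=\eta\tau^4$, $\bar u'=\tau^4$,
$\bar x'=\tau^{12}/\eta$, and the stated values of $\bar y'$ and $\bar z'$. \qed

\section{Proof of the first Theorem and of the Corollary}\label{first}

The first assertion of Theorem \ref{list} follows from (A), (B) and Proposition
\ref{normal}. Proposition \ref{lowdeg} realizes (\ref{b1}) with $d_3/d_2$ large and
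(\ref{b2}) with $d_2/d_1$ large, and then $d_1<d_2<d_3$. Five families remain.

\subsection{The binomials (\ref{b3})}
Take $(f_1,f_2,f_3)=(y',x',z')$ in Lemma \ref{slice1}, with $i=1$. Then
$\bar f_2\bar f_3=\bar f_1^m$, and $\bar f_1,\bar f_2$ are algebraically independent. With
$\rho=m^2+m+1$, the degrees are
$$
(m-1)\rho<(m-1)\rho+m<(m-1)^2\rho-m .
$$

\subsection{The binomials (\ref{b4})}
Apply Lemma \ref{tame} with $N=(s+1)/2$ and $\theta=1/2$. Put $c_j=\binom{s/2}{j}$ and
$$
f_1=X^2+Y,\qquad f_3=c_NZ+\sum_{0\leq j<N}c_jX^{s-2j}Y^j,\qquad f_2=X+f_3^2-f_1^s .
$$
This is a tame automorphism. The series $\sigma=\sum_{j\geq0}c_jX^{s-2j}Y^j$ satisfies
$\sigma^2=f_1^s$. Its terms with $j>N$ have degree at most
$(N+1)\deg Y-3\deg X\leq-\deg X$. So $f_3-\sigma$ has leading term $c_N\bar v/\bar X$, and
$$
(\bar f_1,\bar f_2,\bar f_3)=(\bar X^2,\ 2c_N\bar X^{s-1}\bar v,\ \bar X^s).
$$
The degrees are proportional to $(2,s-\frac12,s)$.

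\subsection{The binomial (\ref{b5})}
Use Lemma \ref{slice1} with $i=m=2$, and drop the primes. Thus $u,r,x,y,z$ have degrees
$2,7,9,16,23$. Consider the automorphism
$$
f_2=z^2-6y,\qquad f_3=z^3-9yz+\tfrac{27}{2}x,\qquad f_1=z+f_3^2-f_2^3 .
$$
Expanding, we find $(f_3^2-f_2^3)/27=uz^2-y^3-9uy+\frac{27}{4}x^2$, and hence
$$
y\,(f_3^2-f_2^3)/27=rz^2+u^2-7uy^2+\tfrac{27}{4}x^2y .
$$
The first term on the right has degree $53$ and the others have degree at most $34$.
Therefore $\bar f_1=27\bar u\tau^5$, $\bar f_2=(\bar u\tau^3)^2$ and
$\bar f_3=(\bar u\tau^3)^3$. The degrees are $(37,46,69)$.

\subsection{The binomials (\ref{b6}) and (\ref{b7})}
For (\ref{b6}), let $(x,y,z)$ denote the automorphism of Lemma \ref{slice1} with $i=1$
and $m=k+1$. For (\ref{b7}), put $k=2$ and let it denote that of Lemma \ref{slice2}. In
both cases $u=xz-y^{k+1}$ and $r=yu-x$.

Apply Lemma \ref{nagata}, with this $k$ and with $m=2$, to $(X,Y,Z)=(cz,y,x/c)$, where
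$c=C_{k-2}/C_{k-1}$. Then $N=k+1$ and $v=u$, so
$$
W=\sum_{0\leq j\leq k-3}C_jX^jy^{j+2}+C_{k-2}X^{k-2}(y^k-zu),\qquad y^k-zu=-\frac{zr+u}{y}.
$$
The two lemmas give $\deg z>(k-1)\deg y$ and $\deg z>\deg u$. So the terms indexed by $j$
have degree $<(k-2)\deg z$, and do not contribute to $\bar W$. Put
$\omega=\bar y/\bar r$. Up to nonzero scalars,
$$
\bar g_1=\bar z,\qquad\bar g_2=\bar z^k/\omega,\qquad\bar g_3=\bar z^k/\omega^2 ,
$$
and the relation $\bar g_1^k\bar g_3=\bar g_2^2$ holds exactly.

In the first case, $\bar z=\tau^{k^2}/\bar u$ and $\omega=\tau^{k-1}$ are algebraically
independent. Since $\deg z>2\deg\tau$, we have $\deg g_1<\deg g_3<\deg g_2$. So
$(g_1,g_3,g_2)$ realizes (\ref{b6}). In the second case, $\bar z=\tau^{12}/\eta^2$ and
$\omega=\tau^7/\eta$ are algebraically independent, of degrees $286$ and $168$. So
$(g_3,g_1,g_2)$ has degrees $(236,286,404)$ and realizes (\ref{b7}).

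\subsection{End of the proof}
When $d_1<d_2<d_3$, graded automorphisms are triangular. They preserve the
lexicographically largest monomial of $R$, for $x_3>x_2>x_1$. If this monomial is $x_3^2$,
they also preserve the largest monomial of the discriminant of $R$ in $x_3$. For given
weights, these data distinguish the binomials of the list from each other and from the
variables. So none can be omitted, and Theorem \ref{list} is proved.

For Corollary \ref{rings}, we may permute the variables freely. Then (\ref{b4}) and
(\ref{b5}) are of the form (\ref{b1}), while (\ref{b3}), (\ref{b6}) and (\ref{b7}) are of
the form (\ref{b2}) up to sign. The ring $K[x,y]$ comes from $(x_1,x_2,x_3+x_1^2)$. \qed

\section{Proof of the second Theorem}\label{second}

The ideal $I$ contains an irreducible homogeneous polynomial $R$ of degree
$<d_2+d_3\leq2d_3$, so Proposition \ref{normal} applies. The binomials
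(\ref{b3})--(\ref{b7}) have degree at least $d_2+d_3$. Hence $R$ is equivalent to a
variable, to (\ref{b1}) or to (\ref{b2}).

Suppose that $I$ has height $1$, so that $I=(R)$. In the last two cases we conclude by
Proposition \ref{lowdeg} and Lemma \ref{change}. In the first case $R$ has a linear term.
After renumbering the variables and weights, it is proportional to $x_3-h(x_1,x_2)$ with
$h\neq0$. We then take
$$
f_1=x_1+x_3^{2d_1},\qquad f_2=x_2+x_1^{2d_2},\qquad f_3=x_3+h(f_1,f_2).
$$

Otherwise $I$ has height $2$, and is the ideal of a curve
$t\mapsto(c_1t^{d_1},c_2t^{d_2},c_3t^{d_3})$ with all $c_i\neq0$. Since we may rescale
components, it suffices to find an automorphism with degrees proportional to the $d_i$
whose leading terms are multiples of powers of one variable. Proposition \ref{lowdeg}
provides it in cases (\ref{b1}) and (\ref{b2}). In the remaining case, use the formulas
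above with $f_2=x_2+x_3^{2d_2}$ and with $h$ replaced by one of its monomials. \qed

\section{On a parachute for further relations}\label{parachute}

Inequality (B) bounds the first cancellation between leading terms. To prove Theorem
\ref{never} we bound the later ones too, by applying the parachute argument of
\cite{Ku1,Ve,BV} in birational coordinates. From now on $B=K[x_1,x_2,x_3]$, and
$\deg=\deg_1$ has arbitrary positive weights.

Let $p,q,r\in B$ be such that $B\subset K[p^{\pm1},q^{\pm1},r]$ and $\bar p,\bar q$ are
algebraically independent. Fix $\rho\geq\deg r$. Let $\deg_*$ be the degree on
$K[p^{\pm1},q^{\pm1},r]$ with weights $\deg p,\deg q,\rho$, and let $\tilde g$ denote the
leading term of $g$ for $\deg_*$. Put $\zeta=\bar r$ if $\rho=\deg r$, and $\zeta=0$
otherwise. Finally put
$$
A=\deg p+\deg q+\rho-\deg\jj(p,q,r).
$$

\begin{lem}\label{chute}
There are $g\in B\setminus\{0\}$ and an integer $\mu\geq1$ such that $\deg_*g<\mu A$ and
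one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $\deg_*=\deg$, $\mu=1$, and $\tilde g$ involves $r$;
\item[{\rm (b)}] $\zeta$ is a root of multiplicity $\mu$ of the polynomial
$\tilde g(\bar p,\bar q,T)$.
\end{itemize}
\end{lem}
\dem Let $h\in K[p^{\pm1},q^{\pm1},r]$. If $\tilde h(\bar p,\bar q,\zeta)\neq0$, then this
element is $\bar h$, and $\deg h=\deg_*h$. Moreover
$\partial h/\partial r=\jj(p,q,h)/\jj(p,q,r)$, so (\ref{jac}) gives
$$
\deg(\partial h/\partial r)\leq\deg h+A-\rho-|w| .
$$
Taking $h=r$ shows that $A\geq|w|$.

Suppose that, for one of the variables $g=x_j$, the element $\zeta$ is a root of
$\tilde g(\bar p,\bar q,T)$, with multiplicity $\mu$. Then
$$
\deg_*g-\mu\rho=\deg(\partial^\mu g/\partial r^\mu)\leq w_j+\mu(A-\rho-|w|).
$$
Thus $\deg_*g<\mu A$, and (b) holds. Otherwise $x_j=\tilde x_j(\bar p,\bar q,\zeta)$ for
all $j$. Then $\bar p,\bar q,\zeta$ are algebraically independent, so $\deg_*=\deg$, and
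some $\tilde x_j$ involves $r$. As $w_j<|w|\leq A$, we get (a). \qed

\section{Proof of the third Theorem}\label{third}

Suppose that an automorphism as in Theorem \ref{never} exists. Rescale the weights so
that $(d_1,d_2,d_3)=(2,m,m)$. By a {\em presentation} we mean generators $x,y,z$ of $B$,
together with a monic polynomial $P$ of degree $m$ in one variable, such that
$$
\deg x=\deg z=m,\qquad\deg y=2,\qquad\bar x\bar z=\bar y^m ,
$$
and $\bar x,\bar y$ are algebraically independent. One is given by
$(x,y,z)=(f_2,f_1,f_3)$ and $P(y)=y^m$. For each presentation put $u=xz-P(y)$, so that
$\deg u<2m$. We have
\begin{equation}\label{sum}
B=\bigoplus_{k\geq0}x^kK[y,u]\ \oplus\ \bigoplus_{k>0}z^kK[y,u],\qquad z=(P(y)+u)/x .
\end{equation}
The degrees of nonzero polynomials form a well-ordered set, which justifies the minimal
choices made below.

\subsection{The second relation}

\begin{lem}\label{secondrel}
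There are a presentation and $i\in\{1,2\}$ such that $\deg(yu-x^i)<im$.
\end{lem}
\dem Choose a presentation with $\deg u$ minimal. Call a pair $(U,V)$ {\em suitable} if
$K[U,V]=K[y,u]$ and if $xz$, written as a polynomial in $U,V$, has leading term $U^N$
with $N\geq m$ for the weights $\deg U,\deg V$. The pair $(y,u)$ is suitable. For every
suitable pair $\bar U^N=\bar y^m$, so $\bar x,\bar U$ are algebraically independent.

Apply Lemma \ref{chute} to $(x,U,V)$ with $\rho=\deg V$. The jacobian is a scalar multiple
of $x$, so $A=\deg U+\deg V$. Introduce indeterminates $a,b$ by $x=a^N$ and $U=ab$. Both
have degree $\varepsilon=\frac12\deg U$. By (\ref{sum}), the $\deg_*$-leading terms of the
elements of $B$ span $S[V]$, where
$$
S=K[a^N,ab,b^N].
$$
This is the ring of invariants of $(a,b)\mapsto(\omega a,\omega^{-1}b)$, $\omega^N=1$.
Since $S[V]$ is not a polynomial ring, case (a) cannot occur.

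So $\bar V$ is algebraic over $K(\bar x,\bar U)$. Multiply its minimal polynomial by an
element of $K(a,b)$ to get a primitive polynomial $Q=q_jV^j+\dots+q_0$ over $K[a,b]$. It
is semi-invariant, and $q_0\neq0$. By Gauss's lemma $Q^\mu$ divides $\tilde g$. Thus $Q$
is homogeneous of degree $<A$, that is,
$$
\deg q_j+(j-1)\deg V<2\varepsilon .
$$
Up to a scalar, $q_j$ is $1$, $a$ or $b$. Exchanging $x$ and $z$ if necessary, we assume
that it is $1$ or $b$. Accordingly, all coefficients of $Q$ lie in $S$, or all lie in
$bS+a^{N-1}K[a^N]$. If $j\geq2$, then $\deg Q<4\varepsilon\leq(N-1)\varepsilon$. In that
case primitivity excludes $q_j=b$, and $Q=V^j-cU$ with $c\in K^*$. We are left with three
possibilities, where $h\in S$ is homogeneous of degree $\deg V$ (or zero), is evaluated
at $\bar x,\bar U,\bar z$, and $c\in K^*$:
$$
\mbox{(i) }\bar V=h;\qquad\mbox{(ii) }\bar U=c\bar V^j,\ j\geq2;\qquad
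\mbox{(iii) }\bar V=c\bar x^i/\bar U+h,\ i\geq1 .
$$
In case (ii) the pair $(V,U-cV^j)$ is suitable after rescaling its first member, and both
members have degree $<\deg U$.

We claim that no suitable pair has both degrees $<2$. Otherwise, take such a pair with
$\deg U+\deg V$ minimal. Case (ii) contradicts minimality. So does case (i), since then
$h\in K[U]$ and $(U,V-h)$ is suitable. Case (iii) would give $\deg V>m-2$. This proves the
claim. In particular, (ii) does not hold for $(y,u)$.

Now take $(U,V)=(y,u)$. Since $\deg u<2m$, we can write $h=h_0(y)+xh_1(y)+zh_2(y)$. Then
$$
u-h=(x-h_2)(z-h_1)-(P+h_0+h_1h_2)
$$
comes from another presentation, with the same $\bar x,\bar y,\bar z$. So (i) contradicts
the minimality of $\deg u$. Hence (iii) holds, and after this change of presentation we
have $\bar y\bar u=c\bar x^i$. Rescaling $x$ and $z$ by inverse factors makes $c=1$.
Finally, $im-2<2m$ gives $i\leq2$. \qed

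Fix this $i$, and put $r=yu-x^i$. Among all presentations, choose one with $\deg r$
minimal. Then $\deg r<im$ and $\deg u=im-2$. We have $B\subset K[x^{\pm1},y^{\pm1},r]$,
and $\jj(x,y,r)$ is a scalar multiple of $xy$. For $0<\rho<im$, let $\deg_*$ now be the
degree with weights $(m,2,\rho)$ in $x,y,r$.

\subsection{A convexity lemma}

The next argument is an elementary instance of convexity along broken lines, a notion
used for cluster algebras in \cite{GHKK}.

\begin{lem}\label{loop}
Put $\lambda=(2m+2-\rho)/(im-\rho)$, and suppose that $\lambda(m+1-\lambda)>m+1$. If
$g\in B\setminus\{0\}$, then every monomial $x^ky^lr^j$ of $\tilde g$ satisfies
$(m+1-\lambda)k+l\geq0$.
\end{lem}
\dem For $(X,Y)\in\mathbb R^2$, let $F(X,Y)$ be the degree of $g$ when $x,y,r$ have the
weights $X+\rho/i$, $Y+\rho/(m+1)$, $\rho$. The degree $\deg_*$ corresponds to the point
$$
p_0=(X_0,Y_0)=\bigl(m-\rho/i,\ 2-\rho/(m+1)\bigr).
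$$
Its coordinates are positive, and $\lambda=(m+1)Y_0/(iX_0)$.

Put $\hat x=yz-x^{i-1}$. Then
$$
x\hat x=r+yP(y),\qquad yu=r+x^i .
$$
So $B$ is also contained in $K[\hat x^{\pm1},y^{\pm1},r]$ and in $K[x^{\pm1},u^{\pm1},r]$.
Since $x\hat x\in K[y,r]$, a weighted degree in $x,y,r$ is also a weighted degree in
$\hat x,y,r$. Likewise, it is a weighted degree in $x,u,r$. Up to additive constants, the
weights of $\hat x$ and $u$ are $(m+1)Y^+-X$ and $iX^+-Y$, where $t^+=\max(t,0)$. The
degree of a Laurent polynomial is a convex function of the weights. Hence $F$ is convex
in each of the two coordinate systems
$$
T_1(X,Y)=((m+1)Y^+-X,\ Y),\qquad T_2(X,Y)=(X,\ iX^+-Y).
$$

By hypothesis $\xi=(m+1-\lambda)Y_0-X_0$ is positive. Let $p_1=(-\xi,0)$ and
$p_2=(0,-\xi/\lambda)$. The images of $p_0,p_1,p_2$ are
$$
\begin{array}{llll}
\mbox{under }T_1: & (\xi+\lambda Y_0,\ Y_0), & (\xi,0), & (0,-\xi/\lambda);\\
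\mbox{under }T_2: & (X_0,\ (X_0+\xi)/\lambda), & (-\xi,0), & (0,\xi/\lambda).
\end{array}
$$
So $T_1p_1$ lies strictly between $T_1p_0$ and $T_1p_2$ on a line, and $T_2p_2$ lies
strictly between $T_2p_0$ and $T_2p_1$. Put $\delta_j=F(p_j)-F(p_0)$. Convexity gives
$\delta_1\leq t\delta_2$ and $\delta_2\leq t'\delta_1$ with $0<t,t'<1$, and therefore
$\delta_1\leq0$. On the other hand, a monomial $x^ky^lr^j$ of $\tilde g$ gives
$$
\delta_1\geq-k(X_0+\xi)-lY_0=-Y_0\bigl((m+1-\lambda)k+l\bigr).
$$
The lemma follows. \qed

We will use the values $\lambda=m/2+1$ and $\lambda=m/2+2$. Both satisfy the hypothesis,
since $m\geq5$.

\subsection{There is no third relation}

Put $\rho_0=m-2-4/m$ if $i=1$, and $\rho_0=2m-4/m$ if $i=2$. Then $\rho_0>2$, and
$\rho=\rho_0$ gives $\lambda=m/2+1$. Apply Lemma \ref{chute} to $(x,y,r)$ with
$\rho=\max(\rho_0,\deg r)$. Here $A=\rho$. Let $g,\mu$ be as in that lemma, put
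$\gamma=\deg_*g$, and let $\nu\geq\mu$ be the degree of $\tilde g$ in $r$. As
$\gamma<\mu\rho$,
\begin{equation}\label{neg}
mk+2l<0\quad\mbox{for every monomial }x^ky^lr^\nu\mbox{ of }\tilde g .
\end{equation}
If $\rho=\rho_0$, this contradicts Lemma \ref{loop}. Hence $\rho=\deg r>\rho_0$.

\medskip\noindent{\em Step 1: $\bar r$ is a rational function of $\bar x,\bar y$.}
Give $x,y,r$ the weights $m,2,im$. This is the same as giving $x,y,u$ the weights
$m,2,im-2$. Let $\gamma_0$ and $g_0$ be the corresponding degree and leading term of $g$,
and let $\mu_0$ be the smallest exponent of $r$ in $g_0$. Write $x=a^m$ and $y=ab$ as
before, with $a,b$ of degree $1$. Then $g_0\in S[u]$ and $r=a(bu-a^{im-1})$. So
$(bu-a^{im-1})^{\mu_0}$ divides $g_0$ in $K[a,b,u]$, and $\gamma_0\geq\mu_0(im-1)$.
Lowering the weight of $r$ from $im$ to $\rho$, we get $\nu\leq\mu_0$ and
\begin{equation}\label{gamma}
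\gamma\geq\gamma_0-\mu_0(im-\rho)\geq\frac{\rho-1}{im-1}\,\gamma_0\geq\mu_0(\rho-1).
\end{equation}

In case (a) of Lemma \ref{chute} we have $\gamma<\rho$, so $\mu_0=1$. Since
$bu-a^{im-1}\notin S[u]$, the integer $\gamma_0$ is at least $im$. Then (\ref{gamma})
gives $\gamma\geq\rho$, which is absurd.

So we are in case (b). By (\ref{gamma}) we have $\nu(\rho-1)<\mu\rho$, and hence
$\nu<2\mu$. Every conjugate of $\bar r$ over $K(\bar x,\bar y)$ is a root of multiplicity
$\mu$ of $\tilde g(\bar x,\bar y,T)$. Therefore $\bar r=\phi(\bar x,\bar y)$ for a
homogeneous rational function $\phi$. In particular, $\rho$ is an integer with
$\rho_0<\rho<im$. This forces $i=1$ and $\rho\in\{m-2,m-1\}$.

\medskip\noindent{\em Step 2: the poles of $\phi$.}
Put $t=r/a$ and $v=u-(P(y)-P(0))/(yz)$. Then
$$
B\subset K[z^{\pm1},y,u]=K[z^{\pm1},y,v],\qquad yv=r+(u+P(0))/z .
$$
The last fraction has $\deg_*$ equal to $-2$. So the $\deg_*$-leading terms of $z,y,v$
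are $b^m$, $ab$ and $t/b$. These are algebraically independent, and it follows that
$\tilde g\in K[a,b^{\pm1},t]$.

Let $e$ be the degree in $u$ of $g\in K[x^{\pm1},y,u]$. Since $u=(r+x)/y$, we get
$b^e\tilde g\in K[a,b,t]$. In (\ref{sum}), both $z$ and $u$ have degree $1$ in $u$ and
weight at least $m-2$. So $e\leq\gamma_0/(m-2)$, and (\ref{gamma}) gives
$$
e<\mu\,\frac{\rho\,(m-1)}{(\rho-1)(m-2)}\leq\mu\,\frac{m-1}{m-3}\leq2\mu .
$$
Write $\phi/a=Q_0/Q_1$ with $Q_0,Q_1\in K[a,b]$ coprime. By Gauss's lemma
$(Q_1t-Q_0)^\mu$ divides $b^e\tilde g$. Hence
$\mu(\deg Q_1+\rho-1)\leq\gamma+e<\mu(\rho+2)$, and so $\deg Q_1\leq2$. As $Q_1$ is
semi-invariant and $m\geq5$, it is a monomial.

Thus $\phi$ is a linear combination of monomials $a^kb^l$ with $k,l\geq-2$, $k+l=\rho$
and $k\equiv l$ modulo $m$. For these, $|k-l|\leq m+3<2m$. Consequently
$$
\phi=c_0\,y^{\rho/2}+c_1\,a^{m-1}/b+c_2\,b^{m-1}/a\qquad(c_0,c_1,c_2\in K),
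$$
where $c_0=0$ if $\rho$ is odd, and $c_1=c_2=0$ unless $\rho=m-2$.

\medskip\noindent{\em Step 3: the contradiction.}
Suppose that $c_2\neq0$. Then $a$ divides $Q_1$, so the coefficient of $t^\nu$ in
$\tilde g$ is divisible by $a^\mu$. Its degree is $\gamma-\nu(\rho-1)<\mu$, so its
monomials have negative exponents in $b$. Thus $\tilde g$ contains a monomial
$x^ky^lr^\nu$ with $l<0$. Since $\rho=m-2$, Lemma \ref{loop} applies with $\lambda=m/2+2$
and gives $(m-2)k+2l\geq0$. Then $k>0$ and $mk+2l>0$, contrary to (\ref{neg}).

So $c_2=0$. Since $a^{m-1}/b=x/y$ and $\bar u=\bar x/\bar y$, we have
$\bar r=c_0\bar y^{\rho/2}+c_1\bar u$. Put $h=c_0y^{\rho/2-1}$. The elements $y-c_1$ and
$u-h$ belong to another presentation, with the same $x$ and $z$, and
$$
(y-c_1)(u-h)-x=r-c_0y^{\rho/2}-c_1u+c_1h
$$
has degree $<\rho$. This contradicts the minimality of $\deg r$ and proves Theorem
\ref{never}. \qed

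\section{Proof of the fourth Theorem}\label{fourth}

The implication (i)$\Rightarrow$(ii) is (A). Assume (ii), and let $F$ be the fraction
field of the kernel of the derivation. Then $K[x_1,\dots,x_n]$ embeds in a polynomial
ring $F[s]$, with $R\in F^*$ and with some variable nonconstant. If (iii) fails, then
$x^\alpha$ and $x^\beta$ have the same degree $\delta>0$ in $s$, and all their roots are
multiple. So they have at most $\delta$ distinct roots in total. The Mason--Stothers
inequality requires at least $\delta+1$. Hence (iii) holds.

Now assume (iii). Suppose first that some variable has exponent $1$. Changing notation,
we have $\pm R=x^\alpha x_n-x^\beta$, where $x_{n-1}$ divides $x^\beta$ and $x^\alpha$
involves only $x_1,\dots,x_{n-2}$. The derivation
$$
D=x^\alpha\frac{\partial}{\partial x_{n-1}}
+\frac{\partial x^\beta}{\partial x_{n-1}}\frac{\partial}{\partial x_n}
$$
is triangular and annihilates $R$. The automorphism $\exp(R^2D)$ has $f_i=x_i$ for
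$i\leq n-2$, and $f_{n-1}=x_{n-1}+x^\alpha R^2$. Since $\bar R$ involves $x_{n-1}$ or
$x_n$, the first $n-1$ leading terms are algebraically independent. Moreover
$R(f_1,\dots,f_n)=R$ has smaller degree than $f^\beta$, so $R\in I$. Thus $I=(R)$.

Suppose next that $x_n$ does not appear in $R$. We may assume that $\alpha_1,\beta_2>0$.
Define monomials by $M_i=x_{i+1}^{3\alpha_1\beta_2}$ for $3\leq i\leq n-1$, and
$$
M_1=\Bigl(x_3\prod_{i=3}^{n-1}x_{i+1}^{\beta_i}\Bigr)^{3\beta_2},\qquad
M_2=\Bigl(x_3\prod_{i=3}^{n-1}x_{i+1}^{\alpha_i}\Bigr)^{3\alpha_1}.
$$
They satisfy $M^\alpha=M^\beta$. With $l=\deg M_1-1$, consider the tame automorphism
$$
f_1=x_1+x_2^l+M_1,\qquad f_i=x_i+M_i\quad(2\leq i\leq n-1),\qquad
f_n=x_n+R(f_1,\dots,f_{n-1}).
$$
We have $\bar f_i=M_i$ for $i<n$, so $R\in I$. The quotient $x_2^l/M_1$ has degree $-1$,
while each $x_i/M_i$ has degree at most $-2$. Hence $\bar f_n=\alpha_1M^\alpha x_2^l/M_1$,
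which involves $x_2$. So $\bar f_1,\bar f_3,\dots,\bar f_n$ are algebraically independent,
and again $I=(R)$. \qed

\end{document}
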